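# A Short Proof of the Streaming-DMT of Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stream of messages is sent over a block-fading multi-input-multi-output (MIMO) channel. One message arrives in every coherence block and is due at the receiver within $T$ blocks. Khisti and Draper showed that the optimal diversity-multiplexing tradeoff (DMT) of this system is $T$ times that of the quasi-static channel. We give a short, self-contained proof. For the converse we let the fading repeat with period $T$. No window of $T$ blocks can detect this change, so every streaming code becomes a block code for $T$ parallel channels, and the ordinary outage bound applies. For achievability we choose a tree code one level at a time and decode by maximum likelihood. This single deterministic code is optimal for all delays at once, on an infinite stream, at any fixed coherence length $M\ge N_t+N_r-1$.

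## I. Introduction

In live voice and video, data is produced while transmission is under way, and each packet has its own deadline. Over a fading channel without transmitter channel knowledge, the deadline limits how many independent fades can protect a packet. At high signal-to-noise ratio (SNR) the resulting balance between rate and reliability is measured by the DMT of Zheng and Tse [2]. Khisti and Draper [1] determined the DMT of streaming: a delay of $T$ coherence blocks multiplies the quasi-static tradeoff by $T$.

The obstacle in the converse is that the decoding windows of successive messages overlap. In [1] this is handled by *outage amplification*. Fano's inequality is applied to each message, the resulting mutual informations are conditioned on an outage in that message's window, the conditioning is extended to the whole stream, and the terms are recombined. Achievability is shown there in two ways. An interleaving scheme cuts each block into $T$ pieces and appeals to the DMT of parallel channels. A random tree code with a typicality decoder does not need $T$ at the encoder, but it is analyzed for a finite stream and a coherence length that grows like $\log \mathrm{SNR}$.

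In the present paper we remove the overlap problem by a reduction. Once the earlier messages are known, the decoder of a message needs only $T$ consecutive blocks. It therefore performs equally well if $T$ fading matrices are drawn once and repeated forever. That channel is quasi-static, so a single use of Fano's inequality finishes the converse. In particular, the streaming converse does reduce to the converse for parallel channels, although [1] regarded it as outside the reach of those results. For achievability, one inequality describing the effect of adding a level to a tree code replaces both schemes of [1]. It uses neither typical sets nor the DMT of parallel channels.

Several ingredients are borrowed. Revealing past messages to the decoder, discarding old channel outputs, and viewing a stream as a long block code go back to Pinsker [3] and Sahai [4], and are used in [1] and by Lee, Tan and Khisti [5]. The converses in [1], [4], [5] then pass to a worse channel, by conditioning or by a change of measure. Periodic erasure patterns are a standard tool in zero-error converses for streaming codes [6], [7]. Our periodic channel is a random analogue that preserves the law of every window, and to our knowledge it has not been used for this problem. On the coding side, the fractional-power union bound is Gallager's [8]. Its use on random trees is classical (see [9]), and its connection to the DMT is noted by Shin and Win [10]. Single tree codes that are good at all times were obtained for discrete alphabets by Schulman [11] and by Sukhavasi and Hassibi [12]; see also [13]. We obtain ours by the method of conditional expectations [14].

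Section II describes the model and Section III states the result. The converse is proved in Section IV and the coding theorem in Section V. Section VI concludes, and the Appendix proves two estimates on a single fading matrix.

Logarithms are to base 2, $\|\cdot\|$ is the Frobenius norm, and $x_i^j=(x_i,\dots,x_j)$. We write $f(\rho)\mathrel{\dot\le}\rho^b$ if $\limsup_{\rho\to\infty}\log f(\rho)/\log\rho\le b$, and define $\dot\ge$ likewise with $\liminf$.

## II. Model

We use the model of [1]. There are $N_t$ transmit and $N_r$ receive antennas, and a coherence block lasts $M$ channel uses. In block $k=0,1,\dots$,

$$Y_k=H_kX_k+Z_k, \tag{1}$$

where $X_k\in\mathbb C^{N_t\times M}$, $H_k\in\mathbb C^{N_r\times N_t}$ and $Z_k\in\mathbb C^{N_r\times M}$. All entries of all $H_k$ and $Z_k$ are independent $\mathcal{CN}(0,1)$ variables. Only the receiver observes $H_k$. We put $T_k=k+T-1$.

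**Definition 1 (Streaming Code).** A streaming code of rate $R$ and delay $T$ has three parts.

1. Messages $w_0,w_1,\dots$, independent of each other and of the channel, each uniform on a set of size $K=2^{MR}\ge2$.
2. Encoders $X_k=F_k(w_0^k)$ satisfying $E\|X_k\|^2\le M\rho$ for every $k$.
3. Decoders that compute an estimate $\hat w_k$ from $(H_0^{T_k},Y_0^{T_k})$.

The error probability of the code is $e_{\max}=\sup_{k\ge0}\Pr[\hat w_k\ne w_k]$. A family of codes indexed by the SNR $\rho$ achieves the pair $(r,d)$ if

$$\lim_{\rho\to\infty}\frac{R}{\log\rho}=r,\qquad \lim_{\rho\to\infty}\frac{-\log e_{\max}}{\log\rho}=d.$$

The supremum of the achievable $d$ is denoted $d_T(r)$.

## III. Main Result

Let $n=\min(N_t,N_r)$. On $[0,n]$, let $d_1(r)$ be the piecewise linear function with

$$d_1(j)=(N_t-j)(N_r-j),\qquad j=0,1,\dots,n.$$

This is the quasi-static DMT of [2]. We use only the formula, and the case $T=1$ of the proof below recovers the theorem of [2].

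The fading law enters through the determinant

$$D_\rho(H)=\det(I+\rho HH^\dagger),$$

about which we need two facts. They are forms of the outage calculation in [2], and are proved directly in the Appendix.

**Lemma 1.** *Let $H$ be one fading matrix. Let $r\in[j,j+1]$ with $j\in\{0,\dots,n-1\}$, and put $s=N_t+N_r-2j-1$. For every fixed $\eta>0$,*

$$\Pr\big[\log D_\rho(H)\le r\log\rho+\eta\big]\mathrel{\dot\ge}\rho^{-d_1(r)}, \tag{2}$$

$$E\big[D_\rho(H)^{-s}\big]\mathrel{\dot\le}\rho^{-d_1(r)-sr}. \tag{3}$$

The result to be proved is Theorem 2 of [1], over the range of $M$ stated in Remark 1 of that paper.

**Theorem 1 (Khisti and Draper).** *For all $T\ge1$, $0\le r\le n$ and $M\ge N_t+N_r-1$,*

$$d_T(r)=T\,d_1(r).$$

*The upper bound on $d_T(r)$ holds for every $M\ge1$.*

**Remark 1.** The proof gives slightly more than [1]. Our encoder does not depend on $T$, and yet $M$ stays fixed as $\rho$ grows. Nor does $M$ have to be a multiple of $T$, as it does for interleaving. Apart from textbook inequalities, the only fact we quote is the eigenvalue density of a Wishart matrix.

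## IV. Converse

We show that a streaming code cannot beat the outage probability of $T$ parallel channels at a slightly lower rate.

**Proposition 1.** *For every streaming code and every integer $L\ge3$,*

$$e_{\max}\ \ge\ \frac1{TL^2}\,\Pr\Big[\frac1T\sum_{i=0}^{T-1}\log D_\rho(H_i)\le\frac{L-2}{L+1}R\Big]. \tag{4}$$

*Proof.* There are three steps.

**1) FREEZE THE PAST.** The outputs $Y_0^{k-1}$ are determined by $w_0^{k-1}$ and $U=(H_0^{k-1},Z_0^{k-1})$. Hence $\hat w_k$ is a function of $U$ and $(w_0^{k-1},H_k^{T_k},Y_k^{T_k})$. Moreover $U$ is independent of $(w_0^{T_k},H_k^{T_k},Z_k^{T_k})$. Fix a value of $U$ at which the conditional error probability is at most its mean. This gives a function $g_k$ with

$$\Pr\big[g_k(w_0^{k-1},H_k^{T_k},Y_k^{T_k})\ne w_k\big]\le e_{\max}. \tag{5}$$

**2) REPEAT THE FADING.** Now run the same encoder over a different channel. Draw $H_0,\dots,H_{T-1}$ and the noise as before, but set $H_j=H_{j\bmod T}$ for $j\ge T$. Any $T$ consecutive matrices are a cyclic shift of $H_0^{T-1}$, so they are still i.i.d. Thus $(w_0^{T_k},H_k^{T_k},Z_k^{T_k})$ has the same law as before, and *(5) holds on the periodic channel for every $k$.*

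On this channel, decode the first $N=LT$ messages in order by

$$\tilde w_k=g_k(\tilde w_0^{k-1},H_k^{T_k},Y_k^{T_k}).$$

At the first index where $\tilde w_k\neq w_k$, the function $g_k$ was given the true past, so the event in (5) occurred. By the union bound,

$$\Pr[\tilde w_0^{N-1}\ne w_0^{N-1}]\le LT\,e_{\max}. \tag{6}$$

We now have a block code that carries $LTMR$ bits over $L+1$ periods of a quasi-static channel.

**3) OUTAGE.** Condition on any value of $H_0^{T-1}$ in the event in (4). What remains is a Gaussian channel with fixed matrices. The matrix $Q_j=E[X_jX_j^\dagger]/M$ has trace at most $\rho$, so $Q_j\preceq\rho I$. The Gaussian maximum-entropy bound [15] gives

$$I(X_j;Y_j)\le M\log\det(I+H_jQ_jH_j^\dagger)\le M\log D_\rho(H_j).$$

The noise is independent across blocks, so the $L+1$ periods convey at most

$$(L+1)M\sum_{i=0}^{T-1}\log D_\rho(H_i)\le(L-2)TMR$$

bits about the messages. By Fano's inequality and $MR\ge1$, the conditional block error probability is at least

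$$1-\frac{(L-2)TMR+1}{LTMR}\ \ge\ \frac1L.$$

Averaging over $H_0^{T-1}$ and comparing with (6) proves (4). ∎

To deduce the converse, suppose that $R/\log\rho\to r>0$. Fix $r'\in[0,r)$ and then $L$ with $\frac{L-2}{L+1}r>r'$. For large $\rho$ we have $\frac{L-2}{L+1}R\ge r'\log\rho+1$. The event in (4) then occurs whenever all $T$ matrices satisfy $\log D_\rho(H_i)\le r'\log\rho+1$. By independence and (2),

$$e_{\max}\mathrel{\dot\ge}\rho^{-Td_1(r')}.$$

Letting $r'\uparrow r$ gives $d_T(r)\le Td_1(r)$. For $r=0$, use $R\ge1/M$ and argue in the same way with $r'=0$, $L=3$ and $\eta=1/(4M)$.

**Remark 2.** Proposition 1 holds for any i.i.d. fading law. Its right side does not involve $M$, so for $r>0$ the converse also covers coherence lengths that grow with $\rho$.

## V. Coding Theorem

Any sequence of encoders $F_0,F_1,\dots$ is a tree code, whose paths are the message sequences. At time $t=T_k$ our decoder finds a path $v_0^t$ minimizing $\sum_{j\le t}\|Y_j-H_jF_j(v_0^j)\|^2$ and outputs $\hat w_k=v_k$.

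**Proposition 2.** *Let $0<s\le M$, and put*

$$\rho'=\frac{\rho}{4N_t},\qquad q=2^{sR}\,E\big[D_{\rho'}(H)^{-s}\big].$$

*There is a deterministic sequence of encoders, meeting the power constraint, for which $e_{\max}\le(4q)^T$ for every $T\ge1$.*

We prove this in the next two subsections. Let $\theta=s/M\in(0,1]$.

### A. Analysis of Error Probability

For $0\le l\le t$ define

$$S_{l,t}=\sum_{v_0^t}\ \prod_{j=l}^t\exp\Big(-\tfrac14\big\|H_j\big(F_j(v_0^j)-F_j(w_0^j)\big)\big\|^2\Big),\qquad a_{l,t}=E\big[S_{l,t}^\theta\big].$$

The sum runs over the paths that first differ from the true path $w_0^t$ at position $l$. The expectation is over the messages and the fading, so $a_{l,t}$ is a number determined by $F_0,\dots,F_t$.

Given the messages and the fading, each term of $S_{l,t}$ is the Gaussian tail bound on the probability that its path is at least as close to the output as the true path. The probability that this happens for some path in the sum is therefore at most $\min(1,S_{l,t})\le S_{l,t}^\theta$. If $\hat w_k\ne w_k$, the decoded path left the true one at some $l\le k$. Hence

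$$\Pr[\hat w_k\ne w_k]\le\sum_{l=0}^k a_{l,T_k}. \tag{7}$$

### B. Choosing the Tree

We choose $F_0,F_1,\dots$ in turn so that

$$V_t=\sum_{l=0}^t\frac{a_{l,t}}{(4q)^{t-l+1}}\le1 \tag{8}$$

for every $t$. Set $V_{-1}=0$ and $S_{t,t-1}=a_{t,t-1}=1$.

Suppose that $F_0,\dots,F_{t-1}$ are fixed and $V_{t-1}\le1$. Draw the $K^{t+1}$ values of $F_t$ independently, with i.i.d. $\mathcal{CN}(0,\rho/(2N_t))$ entries, and write $E_F$ for the average over this draw. The difference $\Delta$ between the values at two distinct paths has i.i.d. $\mathcal{CN}(0,\rho/N_t)$ entries. Diagonalizing $H_t^\dagger H_t$ gives

$$E_F\exp\big(-\tfrac14\|H_t\Delta\|^2\big)=D_{\rho'}(H_t)^{-M}.$$

Each term of $S_{l,t-1}$ gives rise to at most $K$ terms of $S_{l,t}$, each with one new factor of this form. Thus

$$E_F\,S_{l,t}\le K\,D_{\rho'}(H_t)^{-M}\,S_{l,t-1}.$$

Apply Jensen's inequality to the concave map $x\mapsto x^\theta$, and then average over the messages and the fading. Since $H_t$ is independent of $S_{l,t-1}$ and $K^\theta=2^{sR}$, we obtain

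$$E_F\,a_{l,t}\le q\,a_{l,t-1},\qquad 0\le l\le t. \tag{9}$$

It follows that $E_FV_t\le\frac14(V_{t-1}+1)\le\frac12$. The normalized power $P_t=E\|F_t(w_0^t)\|^2/(M\rho)$, with the expectation over the messages, has $E_FP_t=\frac12$. Some draw therefore has $V_t+P_t\le1$, and we keep it. It satisfies both (8) and the power constraint, which completes the induction.

If $4q>1$, Proposition 2 is trivial. Otherwise, every term in (7) has $T_k-l+1\ge T$, so

$$\Pr[\hat w_k\ne w_k]\le(4q)^T\,V_{T_k}\le(4q)^T$$

for all $k$ and $T$. This proves Proposition 2. ∎

To deduce achievability, take $K=\max\{2,\lceil\rho^{Mr}\rceil\}$ and take $s$ as in Lemma 1. Then $1\le s\le N_t+N_r-1\le M$. Since $\rho'$ is a constant multiple of $\rho$, (3) gives

$$q\mathrel{\dot\le}\rho^{sr}\rho^{-d_1(r)-sr}=\rho^{-d_1(r)}.$$

Hence $e_{\max}\mathrel{\dot\le}\rho^{-Td_1(r)}$. By Section IV the reverse inequality holds as well, so these codes achieve the pair $(r,Td_1(r))$. The proof of Theorem 1 is complete. ∎

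## VI. Conclusions

The streaming-DMT follows from two observations. First, a decoder that looks at $T$ blocks cannot distinguish independent fading from fading of period $T$, which reduces the converse to a block-coding outage bound. Second, adding a random level to a tree code multiplies Gallager's bound by at most the one-block quantity $q$, which yields one code for all times and all delays. We have not treated the variants in [1] with several arrivals per coherence block.

## Appendix: Proof of Lemma 1

Let $m=\max(N_t,N_r)$. The nonzero eigenvalues $\lambda_1>\dots>\lambda_n>0$ of $HH^\dagger$ have the Wishart density [16]

$$p(\lambda)=\kappa\prod_{i=1}^n\lambda_i^{m-n}e^{-\lambda_i}\prod_{i<l}(\lambda_i-\lambda_l)^2,$$

where $\kappa$ depends only on $m$ and $n$. Also $D_\rho(H)=\prod_i(1+\rho\lambda_i)$. Put $b_i=m+n-2i+1$. Bounding $\lambda_i-\lambda_l$ by $\lambda_i$ gives

$$p(\lambda)\le\kappa\prod_{i=1}^n\lambda_i^{b_i-1}e^{-\lambda_i}. \tag{10}$$

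Wherever $\lambda_{i+1}\le\lambda_i/2$ for all $i$, the reverse inequality holds up to a constant factor. The $b_i$ are decreasing positive integers, and

$$b_{j+1}=s,\qquad\sum_{i>j}b_i=d_1(j),\qquad d_1(r)=d_1(j)-s(r-j). \tag{11}$$

*Proof of (2).* Let $\alpha_i=0$ for $i\le j$, $\alpha_{j+1}=j+1-r$, and $\alpha_i=1$ for $i>j+1$. Then $\sum_i(1-\alpha_i)=r$, and $\sum_ib_i\alpha_i=d_1(r)$ by (11). Fix $c\in(0,1]$ with $(1+c)^n\le2^\eta$. For $\rho\ge1$ consider the box

$$\tau_i\le\lambda_i\le2\tau_i,\qquad\tau_i=c\,4^{-i}\rho^{-\alpha_i}.$$

In this box $1+\rho\lambda_i\le(1+c)\rho^{1-\alpha_i}$, so $D_\rho(H)\le2^\eta\rho^r$. In it we also have $\lambda_i\le1$ and $\lambda_{i+1}\le\lambda_i/2$. By the reverse of (10), its probability is at least a constant times $\prod_i\tau_i^{b_i}$, which is a constant times $\rho^{-d_1(r)}$.

*Proof of (3).* Fix $\varepsilon\in(0,1)$ and put $u_i=\min(s,b_i)-\varepsilon$. Since $0\le u_i\le s$, we have $(1+\rho\lambda_i)^{-s}\le(\rho\lambda_i)^{-u_i}$. Since $u_i<b_i$, we may integrate against (10) over $(0,\infty)^n$ to get

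$$E\big[D_\rho(H)^{-s}\big]\le\kappa\prod_{i=1}^n\Gamma(b_i-u_i)\,\rho^{-u_i}.$$

By (11), $\sum_i\min(s,b_i)=js+d_1(j)=d_1(r)+sr$. As $\varepsilon$ is arbitrary, (3) follows. ∎
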